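\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\varepsilon}
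\newcommand{\perd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title{The Period Formula for Hermitian Ikeda Lifts\\ over an Arbitrary Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/F$ be any quadratic extension of number fields, let $\pi$ be any unitary
cuspidal representation of $\GL_2(\A_F)$, and let $n\geq1$. We prove an exact
formula for the Petersson norm of every square-integrable automorphic form on
$U(n,n)$ that has the Hecke eigenvalues of an Ikeda lift of $\pi$. The norm is a
product of adjoint $L$-values of $\pi$ times a local $L^2$-norm of the Fourier
coefficients. The level and the central character are arbitrary, and the form
need be neither holomorphic nor cuspidal. This extends the period formulas of
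Katsurada and Higashitani.
\end{abstract}

\noindent\textbf{Keywords}: Ikeda lifts, unitary groups, periods, adjoint
$L$-functions, equidistribution.

\section{Introduction}

When a lift is normalized by its Fourier coefficients, one expects its Petersson
norm to be a product of $L$-values. The model is Rankin's formula for an elliptic
cusp form. Kohnen and Skoruppa \cite{KoS} treated the Saito--Kurokawa lift, and
Katsurada and Kawamura \cite{KK} treated the Duke--Imamoglu--Ikeda lift. This
paper concerns the unitary group
\[
G=G_n=\{g\in\Res_{E/F}\GL_{2n}\mid g^*Jg=J\},\qquad
J=\begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix},
\]
attached to a quadratic extension $E/F$ with quadratic character $\e$.

For imaginary quadratic $E/\Q$, Ikeda \cite{I2} constructed a lift to $G_n$ and
conjectured a formula for its period, which Katsurada proved \cite{K1,K2}. Over
a CM extension the lift is due to Yamana \cite{Y} for odd $n$ and to Takeda
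\cite{T} for even $n$. The closest predecessor of our result is the following.

\begin{thm*}[Higashitani \cite{H}]
Let $E/F$ be a CM extension and let $n$ be odd. Let $\pi$ be generated by a
holomorphic Hilbert eigenform of level one and trivial central character. Then
the Petersson norm of its Ikeda--Yamana lift is an explicit product of gamma
values and powers of $2$, $|D_E|$ and $|D_F|$, multiplied by
$\prod_{i=1}^nL(i,\pi,\Ad\otimes\e^{i-1})/L(n+i,\e^{i-1})$.
\end{thm*}

We remove all of these hypotheses. From now on $E/F$ is any quadratic extension
of number fields, $n$ is any positive integer, and $\pi$ is any unitary cuspidal
representation of $\GL_2(\A)$, with central character $\omega$. Fix a unitary
Hecke character $\chi$ of $E$ with $\chi|_{\A^\times}=\omega\e^{n-1}$.

By a \emph{lift} of $(\pi,\chi)$ we mean a smooth vector $\Phi$ of
$L^2(G(F)\backslash G(\A))$ that has the Hecke eigenvalues of the Ikeda lift at
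almost all places (Definition \ref{def:lift}). Nothing is assumed at the other
places. The forms of \cite{I2,Y,T} are lifts. So are all smooth vectors in the
other automorphic members of their Arthur packets, cuspidal or residual, and in
the corresponding packets for Maass forms and for fields with complex places.

Let $W_B(g;\Phi)$ be the Fourier coefficient of $\Phi$ at a Hermitian matrix
$B$, and let $\FF_v$ be the normalized Siegel series \eqref{eq:FF}. For a finite
set $S$ of places put
\[
\LL^S=\prod_{i=1}^n\frac{L^S(i,\pi,\Ad\otimes\e^{i-1})}{L^S(n+i,\e^{n+i})},
\qquad
c_\pi=\begin{cases}1&\text{if }\pi\not\simeq\pi\otimes\e,\\
2&\text{if }\pi\simeq\pi\otimes\e.\end{cases}
\]
Let $\Omega_S$ be the set of invertible $T\in\Her_n(F_S)$, subject to the
condition $\prod_{v\in S}\e_v(\det T_v)=1$ when $c_\pi=2$. The Petersson product
is taken for the measure of total volume one.

\begin{main}
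Let $\Phi$ be a lift of $(\pi,\chi)$ and let $S$ be large for $\Phi$, in the
sense of Definition \ref{def:lift}.
\begin{enumerate}
\item[(1)] There is a unique continuous function $A_\Phi$ on $\Omega_S$,
extended by zero to $\Her_n(F_S)$, such that
\begin{equation}\label{eq:maass}
W_B(\m(a);\Phi)=\chi(\overline{\det a})^{-1}|\det a|_E^{n/2}\,
A_\Phi(B[a_S])\prod_{v\notin S}\FF_v(B[a_v])
\end{equation}
for all invertible $B\in\Her_n(F)$ and all $a\in\GL_n(\A_E)$.
\item[(2)] The period of $\Phi$ is
\begin{equation}\label{eq:period}
\perd\Phi\Phi=c_\pi\,\LL^S\int_{\Her_n(F_S)}|A_\Phi(T)|^2\,dT .
\end{equation}
\item[(3)] More generally, for every $z\in\Her_n(F_S)$,
\[
\perd{R(\n(z))\Phi}{\Phi}
=c_\pi\,\LL^S\int_{\Her_n(F_S)}|A_\Phi(T)|^2\,\psi(\tr Tz)\,dT .
\]
\end{enumerate}
\end{main}

Part (3) gives, for these nontempered representations, an identity of the kind
that Lapid and Mao \cite{LM1} conjectured for generic cusp forms (Corollary
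\ref{cor:LM}). It also implies multiplicity one for the lifts, without the trace
formula (Corollary \ref{cor:mult}). In the situation of \cite{H} the integral in
\eqref{eq:period} is elementary. We recover the formula stated there, with a
correction to its constant (Section \ref{sec:comp}).

The proofs in \cite{K1,H} take the residue of a Rankin--Selberg integral and
evaluate all of its Euler factors. In our generality no formula for the Fourier
coefficients is given in advance, and the integral need not converge. We first
prove \eqref{eq:maass} by descending to $U(1,1)$ along Fourier--Jacobi
coefficients, a device taken from \cite{IY,Y}. We then replace the pole of the
Eisenstein series by two facts from homogeneous dynamics: mixing, applied through
Margulis' thickening argument as in \cite{EM}, and the nondivergence theorem of
Dani and Margulis in the adelic form of Gorodnik and Oh \cite{GO}. For $\SL_2$
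the link between the Rankin--Selberg method and long horocycles is classical
\cite{Z}. Finally, we evaluate the Euler factors at one point only, by
Plancherel's theorem, and control them elsewhere by positivity. The use of
spectral measures for the Siegel unipotent radical goes back to Howe \cite{Ho}.
At split finite places, inner products like the one in \eqref{eq:period} appear
in \cite{LM2}.

Section 2 collects the facts that we quote. Section 3 defines the lifts and
proves part (1). Section 4 expresses the period as a limit of Euler products, and
Section 5 treats their local factors. Section 6 completes the proof and compares
the result with \cite{H}.

\subsection*{Notation}
We write $\A$ and $\A_E$ for the adeles of $F$ and $E$. A subscript $S$ denotes
the components in $S$, and a superscript $S$ those outside $S$. Put
$E_v=E\otimes F_v$ and $|x|_E=|x\bar x|$. At a finite place, $\OO_v$, $\varpi_v$
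and $q_v$ have their usual meanings. We put $\e_v(i)=\e_v^i(\varpi_v)$ if the
character $\e_v^i$ is unramified, and $\e_v(i)=0$ otherwise.

We write $\Her_n$ for the space of Hermitian matrices, $\Her_n^{\nd}$ for its
invertible elements, and $T[a]=a^*Ta$. Fix a nontrivial character $\psi$ of
$F\backslash\A$. The measure $dT$ on $\Her_n(F_v)$ is self-dual for
$\psi_v(\tr Tz)$. For an $F$-group $H$ put $[H]=H(F)\backslash H(\A)$. Unless we
say otherwise, quotients of finite volume carry probability measures. Right
translation is denoted by $R$.

\section{Preliminaries}

\subsection{The Unitary Group and Hermitian Matrices}
For $a\in\Res_{E/F}\GL_n$ and $z\in\Her_n$ put
\[
\m(a)=\begin{pmatrix}a&0\\0&(a^*)^{-1}\end{pmatrix},\quad
\n(z)=\begin{pmatrix}1_n&z\\0&1_n\end{pmatrix},\quad
\bar\n(z)=\begin{pmatrix}1_n&0\\z&1_n\end{pmatrix}.
\]
The elements $\m(a)$ and $\n(z)$ form subgroups $M$ and $N$, and $P=MN$ is the
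Siegel parabolic subgroup. We identify $M$ with $\Res_{E/F}\GL_n$. Put
$G^1=SU(n,n)$ and $K_v=G(\OO_v)$. Let $U_B\subset M$ be the stabilizer of
$B\in\Her_n^{\nd}(F)$. It satisfies weak approximation, by the Cayley
parametrization.

Landherr's theorem says that the classes in $\Her_n^{\nd}(F)/\GL_n(E)$ correspond
bijectively to the $\GL_n(\A_E)$-orbits in
\[
\{T\in\Her_n^{\nd}(\A)\mid\e(\det T)=1\}.
\]
In particular, a class is determined by its determinant modulo norms and by its
signatures at the nonsplit real places.

\subsection{Automorphic Forms and Spectral Measures}
A vector $\Phi\in L^2([G])$ is \emph{smooth} if it is fixed by a compact open
subgroup of the finite adelic group and all its archimedean derivatives lie in
$L^2$. By Sobolev's inequality it is a smooth function of uniform moderate
growth. For $B\in\Her_n(F)$ put
\[
W_B(g;\Phi)=\int_{[\Her_n]}\Phi(\n(z)g)\psi(-\tr Bz)\,dz .
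\]
Then $W_B(\m(\gamma)g;\Phi)=W_{B[\gamma]}(g;\Phi)$ for $\gamma\in\GL_n(E)$.

Let $\Sigma$ be a finite set of places. By Bochner's theorem there is a finite
positive measure $\mu_{\Phi,\Sigma}$ on $\Her_n(F_\Sigma)$ such that
\[
\perd{R(\n(z))\Phi}\Phi=\int\psi(\tr Tz)\,d\mu_{\Phi,\Sigma}(T)
\qquad(z\in\Her_n(F_\Sigma)).
\]
Since $\Phi$ is smooth, this \emph{spectral measure} has compact support in the
nonarchimedean variables and finite moments of all orders in the archimedean ones.

Write $h\in C_c^\infty(\Her_n^{\nd}(F_\Sigma))$ as
$h(T)=\int\hat h(z)\psi(\tr Tz)\,dz$, and put
$\Phi_h=\int\hat h(z)R(\n(z))\Phi\,dz$. This vector is smooth, because $\hat h$
is a Schwartz--Bruhat function and $\Ad\,\n(z)$ is polynomial in $z$. For all
$B\in\Her_n(F)$ and $a\in M(\A)$ we have
\begin{equation}\label{eq:cut}
W_B(\m(a);\Phi_h)=h(B[a_\Sigma])\,W_B(\m(a);\Phi),\qquad
\perd{\Phi_h}{\Phi_h}=\int|h|^2\,d\mu_{\Phi,\Sigma}.
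\end{equation}

We need two facts about $\GL_2$. First, let $\pi'$ be unitary and cuspidal. Then
$L^S(s,\pi'\times\tilde\pi)$ converges absolutely for $\Re s>1$. At $s=1$ it has
a simple pole if $\pi'\simeq\pi$, and otherwise it is finite and nonzero
\cite{JS,Sha}. Second, the Satake parameters $\alpha_v,\beta_v$ of an unramified
$\pi_v$ satisfy \cite{KiS}
\begin{equation}\label{eq:KS}
q_v^{-1/9}\leq|\alpha_v|,|\beta_v|\leq q_v^{1/9}.
\end{equation}
Put $\tau_v=\alpha_v+\beta_v$. Unitarity gives
$\{\bar\alpha_v,\bar\beta_v\}=\{\alpha_v^{-1},\beta_v^{-1}\}$, and hence
$|\tau_v|^2=2+\alpha_v/\beta_v+\beta_v/\alpha_v$. For $b\in F_v^\times$ put
$\lambda_v(b)=\sum\alpha_v^i\beta_v^j$, summed over $i,j\geq0$ with
$i+j=\ord b$.

\subsection{Siegel Series and Degenerate Whittaker Functions}
Let $v$ be finite and write $q=q_v$. Let $\Lambda_v$ be the lattice dual to
$\Her_n(\OO_v)$ for the trace form. For $z\in\Her_n(F_v)$ define $k(z)$ by
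$q^{2k(z)}=[z\OO_{E_v}^n+\OO_{E_v}^n:\OO_{E_v}^n]$. Choose an unramified additive
character $\psi_v^0$. The Siegel series of $T\in\Lambda_v$ is
\[
\bb_v(T;X)=\sum_{z\in\Her_n(F_v)/\Her_n(\OO_v)}\psi_v^0(\tr Tz)X^{k(z)} .
\]
Put $\gamma_v(X)=\prod_{i=0}^{n-1}(1-\e_v(i)q^iX)$. By \cite[Theorem 13.6]{Shi},
\begin{equation}\label{eq:shimura}
\bb_v(0;X)=\frac{\gamma_v(X)}{\prod_{j=1}^n(1-\e_v(j-1)q^{2n-j}X)},\qquad
\bb_v(T;X)=\gamma_v(X)P_v(T;X)
\end{equation}
for $\det T\neq0$, where $P_v(T;X)\in\mathbb Z[X]$ has constant term $1$. Put
$P_v(T;X)=0$ for $T\notin\Lambda_v$.

For the rest of this subsection assume that $E/F$, $\psi$, $\pi$ and $\chi$ are
unramified at $v$. Put $e(T)=\ord\det T$. We use the functional equation
\cite[Corollary 3.2]{I2} and the formula for a unimodular summand (see \cite{K1}
and \cite[\S5.2]{H}):
\begin{align}
P_v(T;q^{-2n}X^{-1})&=\e_v(n-1)^{e(T)}(q^nX)^{-e(T)}P_v(T;X),\label{eq:fe}\\
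P_v(1_{n-1}\oplus b;X)&=\sum_{j=0}^{\ord b}\bigl(\e_v(n-1)q^nX\bigr)^j.
\label{eq:red}
\end{align}
Define
\begin{equation}\label{eq:FF}
y_v=\e_v(n-1)\,\alpha_v/\beta_v,\qquad
\FF_v(T)=\beta_v^{e(T)}P_v(T;q^{-n}y_v).
\end{equation}

\begin{lem}\label{lem:FF}
Let $T\in\Lambda_v$ with $\det T\neq0$, and let $b\in F_v^\times$.
\begin{enumerate}
\item[(1)] $\FF_v(T)=1$ if $e(T)=0$, and $\FF_v(T)=\tau_v$ if $e(T)=1$.
\item[(2)] $\FF_v(T)=0$ if $e(T)$ is odd and $\tau_v=0$.
\item[(3)] $|\FF_v(T)|^2=P_v(T;q^{-n}y_v)P_v(T;q^{-n}y_v^{-1})$.
\item[(4)] $\FF_v(1_{n-1}\oplus b)=\lambda_v(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:fe}, $\FF_v(T)$ is a symmetric homogeneous polynomial of degree
$e(T)$ in $\alpha_v,\beta_v$. Its coefficients are integers, and that of
$\beta_v^{e(T)}$ is $1$. This gives (1) and (2). Complex conjugation replaces
$(\alpha_v,\beta_v)$ by $(\alpha_v^{-1},\beta_v^{-1})$ in this polynomial, which
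gives (3). Part (4) is \eqref{eq:red}.
\end{proof}

Let $\xi_v(t)=\chi_v(\bar t)^{-1}\alpha_v^{\ord(t\bar t)}$ for $t\in E_v^\times$,
so that $\xi_v(\varpi_v)=y_v$. Let $I(\xi_v)$ be the representation of $G(F_v)$
obtained by normalized induction from the character
$\m(a)\n(z)\mapsto\xi_v(\det a)$. Its spherical vector $f_v$ with $f_v(1)=1$
satisfies
\begin{equation}\label{eq:section}
f_v(J\n(z))=(q^{-n}y_v)^{k(z)} .
\end{equation}
Let $\Pi_v$ be the irreducible spherical subquotient of $I(\xi_v)$, with
spherical vector $\phi_v$.

\begin{lem}\label{lem:wh}
Let $B\in\Her_n^{\nd}(F_v)$, and let $\ell$ be a linear form on $\Pi_v$ with
$\ell\circ\Pi_v(\n(z))=\psi_v(\tr Bz)\ell$ for all $z$. Then
$a\mapsto\ell(\Pi_v(\m(a))\phi_v)$ is a constant multiple of
\[
\chi_v(\overline{\det a})^{-1}|\det a|_E^{n/2}\FF_v(B[a]).
\]
\end{lem}
\begin{proof}
The representation $\Pi_v$ is a quotient of the submodule of $I(\xi_v)$ generated
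by $f_v$. The twisted Jacquet functor is exact, so the pullback of $\ell$ extends
to an equivariant form on $I(\xi_v)$. Every such form is a multiple of the
stable integral $f\mapsto\int f(J\n(z))\psi_v(-\tr Bz)\,dz$; see \cite{Ka}.
Indeed, for inert and split $v$ alike, the character is nontrivial on the
stabilizer of each point of $P\backslash G$ outside the open $N$-orbit.

Put $d=\det a$. By \eqref{eq:section} and a change of variables, the value of the
integral at $R(\m(a))f_v$ is
\[
\xi_v(\bar d)^{-1}|d|_E^{n/2}\gamma_v(q^{-n}y_v)P_v(B[a];q^{-n}y_v).
\]
Since $\chi_v(d\bar d)=(\alpha_v\beta_v)^{\ord(d\bar d)}$, we have
$\xi_v(\bar d)^{-1}=\chi_v(\bar d)^{-1}\beta_v^{e(B[a])-e(B)}$.
\end{proof}

\section{The Lifts and Their Fourier Coefficients}

\subsection{The Lifts}
Fix a unitary Hecke character $\rho$ of $E$ with $\rho|_{\A^\times}=\e^{n-1}$,
taking $\rho=1$ if $n=1$.

\begin{defn}\label{def:lift}
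A smooth vector $\Phi\in L^2([G])$ is a \emph{lift} of $(\pi,\chi)$ if there is a
finite set $S$ of places with the following properties.
\begin{enumerate}
\item[(a)] $S$ contains the archimedean and dyadic places and those where $E/F$,
$\psi$, $\pi$, $\chi$ or $\rho$ ramifies. The $S$-units of $F$ take all
combinations of signs at the real places.
\item[(b)] For $v\notin S$ the vector $\Phi$ is fixed by $K_v$, and the spherical
Hecke algebra of $G(F_v)$ acts on it as on $\phi_v$.
\end{enumerate}
Such a set $S$ is called \emph{large} for $\Phi$. Every finite set containing it
is again large.
\end{defn}

\begin{rem}
Put $\sigma=\pi_E\otimes(\chi^c)^{-1}$, where $\pi_E$ is the base change of $\pi$
and $\chi^c(t)=\chi(\bar t)$. The eigenvalues in (b) are those of the Arthur
parameter $\sigma[n]$; compare \cite[Theorem 1.1]{T}. Mok's multiplicity formula
\cite{Mok} provides nonzero lifts for all data. For cuspidal $\sigma$ and
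$n\geq2$, residues of Eisenstein series provide noncuspidal ones \cite{JLZ}. Our
proofs use neither fact.
\end{rem}

Fix a nonzero lift $\Phi$ and a large set $S$. Put
$\FF^S=\prod_{v\notin S}\FF_v$ and $\lambda^S=\prod_{v\notin S}\lambda_v$. The
$G(\A^S)$-module generated by $\Phi$ is unitary, and its spherical vectors form
the line $\C\Phi$. It is therefore irreducible and isomorphic to
$\bigotimes'_{v\notin S}\Pi_v$. Apply Lemma \ref{lem:wh} at each $v\notin S$. For
$B\in\Her_n^{\nd}(F)$ and $g\in G(F_S)$ we obtain
\begin{equation}\label{eq:factor}
W_B(\m(a)g;\Phi)=C(B,g)\,\chi(\overline{\det a})^{-1}|\det a|_E^{n/2}\FF^S(B[a])
\qquad(a\in M(\A^S)),
\end{equation}
with $C(B,g)$ independent of $a$. Infinitely many global classes $B$ have the
same localization at $S$, and we must compare their constants.

\subsection{The Case of Degree One}
\begin{lem}\label{lem:one}
Let $\chi_1$ be a unitary Hecke character of $E$ that is unramified outside $S$
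and restricts to $\omega$. Let $\phi$ be a smooth function of uniform moderate
growth on $[G_1]$, fixed by $G_1(\OO_v)$ for $v\notin S$. Suppose that for all
$b\in F^\times$ and $g\in G_1(F_S)$ the function $t\mapsto W_b(\m(t)g;\phi)$ on
$(\A_E^S)^\times$ is a multiple of
$\chi_1(\bar t)^{-1}|t|_E^{1/2}\lambda^S(bt\bar t)$. Then there is a function
$\mathcal K$ on $F_S^\times$ such that
\[
W_b(\m(t);\phi)=\chi_1(\bar t)^{-1}|t|_E^{1/2}\,
\mathcal K(bt_S\bar t_S)\,\lambda^S(bt\bar t)
\qquad(b\in F^\times,\ t\in\A_E^\times).
\]
\end{lem}
\begin{proof}
\emph{Step 1: we may assume that $\phi$ is a Hecke eigenfunction.}
For $v\notin S$, extend $\pi_v$ to $GU(1,1)(F_v)=E_v^\times\GL_2(F_v)$ by letting
$E_v^\times$ act by $\chi_1$. The spherical Hecke algebra $\mathcal H_v$ of
$G_1(F_v)$ acts on the spherical vector by a character $\theta_v$. Since
$\m(t)=\bar t^{-1}\diag(t\bar t,1)$, the hypothesis and the Iwasawa decomposition
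show that $W_b(\cdot\,;\phi)$ is, in the variable at $v$, a multiple of a
spherical Whittaker function of this representation.

Hence, for $h\in\mathcal H_v$, the function $(R(h)-\theta_v(h))\phi$ equals its
constant term. It is left invariant under $N(\A)$ and $G_1(F)$, and so under the
normal subgroup $\SL_2(\A)$. Fix $u\notin S$. Let $h_0\in\mathcal H_u$ be the
probability measure on the double coset of $\m(\varpi_u)\in\SL_2(F_u)$. Then
$R(h_0)-1$ kills all the functions $(R(h)-\theta_v(h))\phi$. Moreover
$\theta_u(h_0)\neq1$, because $\pi_u$ is unitary and infinite dimensional.
Replace $\phi$ by $(R(h_0)-1)\phi/(\theta_u(h_0)-1)$. This does not change $W_b$
for $b\neq0$, and now every $\mathcal H_v$ acts by $\theta_v$.

\emph{Step 2: $\phi$ is cuspidal.}
Suppose not. Then $c(x)=|x|^{-1}W_0(\m(x)g;\phi)$ is a nonzero function on
$F^\times\backslash\A^\times$ for some $g\in\m(\A_E^\times)G_1(F_S)$. It is
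invariant under $\OO_v^\times$ for $v\notin S$, and the Hecke operator of
$\m(\varpi_v)$ gives
\begin{equation}\label{eq:rec}
c(x\varpi_v)+c(x\varpi_v^{-1})=(\alpha_v/\beta_v+\beta_v/\alpha_v)\,c(x).
\end{equation}
After a projection we may assume that the compact group of idele classes of norm
one acts on $c$ by a character. This group and two uniformizers of different
residue characteristics generate a dense subgroup of
$F^\times\backslash\A^\times$. By \eqref{eq:rec}, the translates of $c$ under
this subgroup span a space of dimension at most $4$. By continuity the space is
stable under all translations, so it contains a quasicharacter $\eta$. Then
\eqref{eq:rec} gives $\eta(\varpi_v)=(\alpha_v/\beta_v)^{\pm1}$ for all
$v\notin S$.

If $\eta$ is not unitary, $\sum_v|\tau_v|^2q_v^{-s}$ diverges for some $s>1$. If
it is unitary, $L^S(s,\pi\times\tilde\pi)=\zeta_F^S(s)^2L^S(s,\eta)L^S(s,\eta^{-1})$
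has a multiple pole at $s=1$. Both are impossible.

\emph{Step 3: $\phi$ comes from $\pi$.}
The center $U(1)(\A)$ acts on $\phi$ by $\chi_1$, since this holds outside $S$
and $U(1)$ satisfies weak approximation. Put
\[
\tilde\phi(\gamma zg)=\chi_1(z)\phi(g)\qquad
(\gamma\in GU(1,1)(F),\ z\in\A_E^\times,\ g\in G_1(\A)).
\]
By Hasse's norm theorem this is well defined on an open subgroup of index two in
$GU(1,1)(\A)$. Extend it by zero. Its restriction to $\GL_2(\A)$ is a smooth
vector in the cuspidal spectrum with central character $\omega$, spherical
outside $S$.

Let $\pi'$ occur in its spectral expansion. Comparing eigenvalues of
$\mathcal H_v$ gives $\pi'_v\simeq\pi_v$ or $\pi'_v\simeq\pi_v\otimes\e_v$ for
each $v\notin S$. Thus
$L^S(s,\pi'\times\tilde\pi)L^S(s,\pi'\times\tilde\pi\otimes\e)$ does not change
when $\pi'$ is replaced by $\pi$. It therefore has a pole at $s=1$, and $\pi'$ is
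$\pi$ or $\pi\otimes\e$. Since $\e$ is trivial on norms, multiplicity one for
$\GL_2$ gives a smooth $\varphi\in\pi$, spherical outside $S$, with
\[
\phi(\n(x)\m(t))=\chi_1(\bar t)^{-1}\varphi\bigl(\n(x)\diag(t\bar t,1)\bigr).
\]
The Whittaker function of $\varphi$ at $\diag(y,1)$ has the form
$|y|^{1/2}\mathcal K(y_S)\lambda^S(y)$. Take $y=bt\bar t$.
\end{proof}

\subsection{The Fourier Coefficient Formula}
Call $B\in\Her_n^{\nd}(F)$ \emph{admissible} if $\FF^S(B[a])\neq0$ for some
$a\in M(\A^S)$. At $v\notin S$, the class of $B$ contains $1_{n-1}\oplus\varpi_v$
if $v$ is inert and $\ord_v\det B$ is odd, and it contains $1_n$ otherwise. By
Lemma \ref{lem:FF}, $B$ is therefore admissible if and only if
\begin{equation}\label{eq:adm}
\tau_v\neq0\ \text{ for every inert $v\notin S$ at which $\ord_v\det B$ is odd.}
\end{equation}
By strong multiplicity one, $c_\pi=2$ if and only if $\tau_v=0$ for all inert
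$v\notin S$. Landherr's theorem now shows that $\Omega_S$ is the union of the
$M(F_S)$-orbits of the admissible matrices. (When $c_\pi=1$, the product
condition in that theorem can be met at one inert place with $\tau_v\neq0$.)

\begin{proof}[Proof of the Main Theorem (1)]
Uniqueness follows from this description of $\Omega_S$. If $B$ is not
admissible, both sides of \eqref{eq:maass} vanish, by \eqref{eq:factor}.

For admissible $B$, \eqref{eq:factor} defines a continuous function $c_B$ on
$M(F_S)$ by
\[
W_B(\m(a);\Phi)=\chi(\overline{\det a})^{-1}|\det a|_E^{n/2}\,
c_B(a_S)\,\FF^S(B[a])\qquad(a\in M(\A)).
\]
We have $c_B(\gamma a)=c_{B[\gamma]}(a)$ for $\gamma\in M(F)$. Thus $c_B$ is left
invariant under $U_B(F)$, and by weak approximation under $U_B(F_S)$. So
$c_B(a)=A_B(B[a])$ for a continuous function $A_B$ on the open $M(F_S)$-orbit of
$B$, and $A_B$ depends only on the global class of $B$. It remains to prove that
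$A_{B_1}=A_{B_2}$ when $B_1$ and $B_2$ are admissible and lie in the same
$M(F_S)$-orbit.

Such matrices have the same signatures. By condition (a) and Landherr's theorem
we may assume that $B_i=B'\oplus b_i$, where $B'$ is diagonal of size $n-1$ and
its entries are $S$-units. Then $b_1=b_2t_0\bar t_0$ for some
$t_0\in E_S^\times$.

Let $H$ be the unipotent radical of the stabilizer in $G$ of the span of the
first $n-1$ basis vectors. Embed $G_1$ in $G$ on the coordinates $n$ and $2n$.
For a column $x$ of length $n-1$ put
$u(x)=\left(\begin{smallmatrix}1_{n-1}&x\\0&1\end{smallmatrix}\right)$. Let $r$
be the Weil representation of $H(\A)\rtimes G_1(\A)$ on
$\mathcal S(\A_E^{n-1})$ attached to $B'$, $\psi$ and $\rho$; see \cite{I1} and
\cite[\S2]{Y}. It satisfies
\begin{gather*}
r(\m(u(x)))\varphi(x')=\varphi(x'+x),\qquad
r(\m(1_{n-1}\oplus t))\varphi(x)=\rho(t)|t|_E^{(n-1)/2}\varphi(xt),\\
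r(\n(z))\varphi(0)=\psi\bigl(\tr(B'\oplus0)z\bigr)\varphi(0)
\qquad(z\in\Her_n(\A)).
\end{gather*}
Let $\varphi_S$ be arbitrary. For $v\notin S$ let $\varphi_v$ be the
characteristic function of $\OO_{E_v}^{n-1}$, which is fixed by $G_1(\OO_v)$.
For $a\in M(F_S)$ put
\[
\phi(g)=\int_{[H]}\Phi(hg\,\m(a))\sum_{x\in E^{n-1}}\overline{r(hg)\varphi(x)}\,dh
\qquad(g\in G_1(\A)).
\]
This is a smooth function of uniform moderate growth on $[G_1]$, spherical
outside $S$. Unfolding the sum over $x$ gives
\[
W_b(g;\phi)=\int_{\A_E^{n-1}}W_{B'\oplus b}\bigl(\m(u(x))g\,\m(a);\Phi\bigr)\,
\overline{r(g)\varphi(x)}\,dx .
\]
We have $u(x)(1_{n-1}\oplus t)=(1_{n-1}\oplus t)u(xt)$. Hence, for
$t\in\A_E^\times$ and $g\in G_1(F_S)$, the coefficient $W_b(\m(t)g;\phi)$ equals
\[
\rho(t)^{-1}|t|_E^{-(n-1)/2}\int_{E_S^{n-1}}
W_{B'\oplus b}\bigl(\m((1_{n-1}\oplus t)u(x))\,g\,\m(a);\Phi\bigr)\,
\overline{r(g)\varphi_S(x)}\,dx .
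\]
For $v\notin S$ the matrix $B'$ is equivalent to $1_{n-1}$ over $\OO_{E_v}$. So
\eqref{eq:factor} and Lemma \ref{lem:FF}(4) show that Lemma \ref{lem:one}
applies to $\phi$, with $\chi_1(\bar t)=\chi(\bar t)\rho(t)$.

By \eqref{eq:adm}, for each $i$ we can choose $t^S$ with
$\lambda^S(b_it\bar t)\neq0$. Cancelling this factor in Lemma \ref{lem:one} gives
\[
\int_{E_S^{n-1}}c_{B_i}\bigl((1_{n-1}\oplus t)u(x)a\bigr)\overline{\varphi_S(x)}\,dx
=\mathcal K(b_it\bar t)\qquad(t\in E_S^\times,\ i=1,2).
\]
The right side is the same for $(i,t)=(1,1)$ and for $(i,t)=(2,t_0)$. As
$\varphi_S$ is arbitrary, $c_{B_1}(a)=c_{B_2}((1_{n-1}\oplus t_0)a)$. In other
words, $A_{B_1}(B_1[a])=A_{B_2}(B_1[a])$.
\end{proof}

\section{Rankin--Selberg Integrals}

Call a lift \emph{regular} if $W_B(\m(a);\Phi)=0$ for all $a\in M(\A)$ whenever
$\det B=0$. Regular lifts will be produced by \eqref{eq:cut}. In this section
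$\Phi$ is regular, but it need not be cuspidal.

Let $[M]^1$ be the part of $[M]$ where $|\det a|_E=1$. For $r>0$ let
$t_r\in M(\A)$ be the positive real scalar, embedded diagonally at the
archimedean places, with $|\det t_r|_E=r$. Give $[M]=[M]^1\times\{t_r\}$ the
product of the probability measure and $dr/r$. Put
\[
\Theta(a)=\int_{[\Her_n]}|\Phi(\n(z)\m(a))|^2dz
=\sum_{B\in\Her_n^{\nd}(F)}|W_B(\m(a);\Phi)|^2,
\]
\[
\RR(s)=\int_{[M]}\Theta(a)|\det a|_E^s\,da\in[0,\infty]\qquad(s>0).
\]
This has the shape of an unfolded Rankin--Selberg integral, with the pole of the
Eisenstein series moved to $s=0$. Insert \eqref{eq:maass} and apply Lemma
\ref{lem:tam} of the appendix. Whenever the right side converges absolutely, we
get
\begin{equation}\label{eq:euler}
\RR(s)=\frac1{\Res_{w=1}\zeta_F^S(w)}\sum_{\eta\in\{1,\e\}}
Z_S(s,\eta)\prod_{v\notin S}\zeta_v(1)Z_v(s,\eta),
\end{equation}
where
\begin{align*}
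Z_S(s,\eta)&=\int_{\Her_n(F_S)}|A_\Phi(T)|^2\eta(\det T)|\det T|^s\,dT,\\
Z_v(s,\eta)&=\int_{\Her_n(F_v)}|\FF_v(T)|^2\eta_v(\det T)|\det T|^s\,dT.
\end{align*}

\begin{prop}\label{prop:res}
If $\RR(s)<\infty$ for $0<s\leq1$, then $\lim_{s\to0^+}s\RR(s)=\perd\Phi\Phi$.
\end{prop}

The proof needs two lemmas. For $\Psi\in L^1([G])$ put
$\Psi^\flat(g)=\int_{[G^1]}\Psi(hg)\,dh$. This is a function of
$\det g\in[U(1)]$. By Hilbert's Theorem 90, the map
$a\mapsto\det\m(a)=\det a/\overline{\det a}$ carries the invariant measure of
$[M]^1$ to that of $[U(1)]$. Hence
\begin{equation}\label{eq:flat}
\int_{[M]^1}\Psi^\flat(\m(a))\,da=\int_{[G]}\Psi(g)\,dg .
\end{equation}

\begin{lem}\label{lem:mix}
Let $\Psi=|\Phi|^2$ and let $C\subset[M]^1$ be compact. Then
\[
\lim_{r\to0}\int_C\Theta(at_r)\,da=\int_C\Psi^\flat(\m(a))\,da .
\]
\end{lem}
\begin{proof}
Let $K'$ be a compact open subgroup of the finite adelic group that fixes $\Phi$.
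Then $X=[G]/K'$ is a finite union of orbits of $G_\infty=G(F\otimes\mathbb R)$.
Put $g_r=\m(t_r)$. As $r\to0$, it tends to infinity in every simple factor of
$G^1_\infty$. By strong approximation, the $G^1_\infty$-invariant vectors of
$L^2([G])$ are $G^1(\A)$-invariant. The Howe--Moore theorem on the decay of matrix
coefficients \cite{HM} therefore gives
\begin{equation}\label{eq:HM}
\lim_{r\to0}\int_X\Psi_1(xg_r)\Psi_2(x)\,dx=\int_X\Psi_1^\flat(x)\Psi_2(x)\,dx
\end{equation}
for $\Psi_1,\Psi_2\in L^2(X)$. By density, \eqref{eq:HM} also holds for
$\Psi_1\in L^1(X)$ and $\Psi_2\in L^\infty(X)$.

Let $\nu$ be the measure on $X$ given by integration over the points
$\n(z)\m(a)$, with $z\in[\Her_n]$ and $a\in C$. We must show that
$\int\Psi(xg_r)\,d\nu(x)\to\int\Psi^\flat d\nu$. Let $P^1_\infty\subset P_\infty$
be defined by $|\det a|_E=1$. As $C$ is compact, $\nu$ is bounded by a finite sum
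of images, under orbit maps, of Haar measures on compact subsets of $P^1_\infty$.
For small $\delta>0$ the set
\[
U_\delta=\{g_{r'}\bar\n(z)\mid|\log r'|\leq\delta,\ \|z\|\leq\delta\}\subset G_\infty
\]
is a transversal to $P^1_\infty$. Hence the average $\nu_\delta$ of the right
translates of $\nu$ by $U_\delta$ has a bounded density on $X$. Moreover
$g_r^{-1}U_\delta g_r\subset U_\delta$ for $r\leq1$.

Fix a basis $\{Y_i\}$ of the Lie algebra of $G_\infty$ and a compact neighborhood
$U$ of $1$ in $G_\infty$. Put
$\Psi_*(x)=\sup_{g\in U}\sum_i|R(Y_i)\Psi(xg)|$. By Sobolev's inequality on
$G_\infty$,
\[
\Psi(x)+\Psi_*(x)\ll\sum_D\int_{U^2}|R(D)\Phi(xg)|^2\,dg ,
\]
where $D$ runs over finitely many invariant differential operators. Thus
$\Psi_*\in L^1(X)$. The same bound shows that $\Psi^\flat$ and $\Psi_*^\flat$ are
bounded, because $G_\infty$ has open orbits on the compact group
$[U(1)]/\det K'$.

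For $u\in U_\delta$ and $r\leq1$, the mean value theorem gives
\[
|\Psi(xg_r)-\Psi(xug_r)|\ll\delta\,\Psi_*(xug_r),\qquad
|\Psi^\flat(x)-\Psi^\flat(xu)|\ll\delta .
\]
Integrate over $x$ and $u$. Then apply \eqref{eq:HM} to $\Psi$ and to $\Psi_*$,
taking for $\Psi_2$ the density of $\nu_\delta$. We obtain
\[
\limsup_{r\to0}\Bigl|\int\Psi(xg_r)\,d\nu(x)-\int\Psi^\flat d\nu\Bigr|
\ll\delta\int\Psi_*^\flat\,d\nu_\delta+\delta\ll\delta .
\]
The implied constants do not depend on $\delta$. Let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:tight}
For every $\delta>0$ there is a compact set $C\subset[M]^1$ with the following
property. For all $B\in\Her_n^{\nd}(F)$ and all $a\in M(\A)$ with
$|\det a|_E=1$, the set $\{h\in[U_B]\mid ha\in C\}$ has measure at least
$1-\delta$.
\end{lem}
\begin{proof}
For $n=1$ the space $[M]^1$ is compact. Let $n\geq2$ and put
$M'=\Res_{E/F}\SL_n$. We use the following case of \cite[Theorem 1.7(1)]{GO}.
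Let $L_i\subset M'$ be a sequence of connected, simply connected semisimple
$F$-subgroups with anisotropic centralizers. Suppose that there is a place $v$ at
which no $L_i$ has a compact factor. Then, for any $g_i\in M'(\A)$, the
probability measures on the orbits $[L_i]g_i\subset[M']$ form a tight sequence.

Every group $SU_B$ has finite centralizer in $M'$. At a fixed finite place split
in $E$, every $SU_B$ is isomorphic to $\SL_n$. Hence every sequence of orbits
$[SU_B]g$ with $g\in M'(\A)$ is tight. It follows that one compact set
$C'\subset[M']$ has measure at least $1-\delta$ for all these orbits.

The idele classes of norm one form a compact group. So the subgroup
$|\det a|_E=1$ of $M(\A)$ equals $M(F)M'(\A)D$ for a compact set $D$. The measure
on $[U_B]a$ is an average of the measures on $[SU_B]ha$ for $h\in U_B(\A)$. Write
$ha=\gamma gd$ with $\gamma\in M(F)$, $g\in M'(\A)$ and $d\in D$. In $[M]^1$ we
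then have $[SU_B]ha=[SU_{B[\gamma]}]gd$. So we can take $C=C'D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
Let $C$ be as in Lemma \ref{lem:tight}, and put
\[
\RR_C(s)=\int_0^\infty r^s\int_C\Theta(at_r)\,da\,\frac{dr}r .
\]
Unfold $\RR(s)$ and $\RR_C(s)$ into sums, over the classes of $B$, of integrals
over $U_B(F)\backslash M(\A)$. By \eqref{eq:maass}, the function
$|W_B(\m(a);\Phi)|^2|\det a|_E^s$ is left invariant under $U_B(\A)$. Integrating
first over $[U_B]$ and using Lemma \ref{lem:tight}, we find
\[
(1-\delta)\RR(s)\leq\RR_C(s)\leq\RR(s).
\]
For $s\leq1$, the part of $\RR_C(s)$ with $r\geq1$ is at most $\RR(1)$. Lemma
\ref{lem:mix} therefore gives
$s\RR_C(s)\to\int_C\Psi^\flat(\m(a))\,da$ as $s\to0^+$. Let $C$ increase to
$[M]^1$, use \eqref{eq:flat}, and let $\delta\to0$.
\end{proof}

\section{Local Computation}

\subsection{The Mean Square of the Siegel Series}
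For a finite place $v$ put
$\LL_v=\prod_{i=1}^nL_v(i,\pi,\Ad\otimes\e^{i-1})/L_v(n+i,\e^{n+i})$.

\begin{prop}\label{prop:planch}
\begin{enumerate}
\item[(1)] Let $v$ be any finite place, $q=q_v$, and $q^{-1/2}<|y|<q^{1/2}$. Then
the mean value of $P_v(T;q^{-n}y)P_v(T;q^{-n}y^{-1})$ over $T\in\Lambda_v$ is
\[
\prod_{j=1}^n\frac{L_v(j,\e^{j-1})\,L_v(n+j,\e^{n+j})^{-1}}
{(1-\e_v(n-j)q^{-j}y)(1-\e_v(n-j)q^{-j}y^{-1})}.
\]
\item[(2)] For $v\notin S$, the spectral measure of the spherical unit vector of
$\Pi_v$ is $\LL_v^{-1}|\FF_v(T)|^2dT$. In particular $Z_v(0,1)=\LL_v$.
\end{enumerate}
\end{prop}
\begin{proof}
Give $\Her_n(\OO_v)$ volume one and put $f_y(z)=(q^{-n}y)^{k(z)}$. By
\eqref{eq:shimura}, the series $\bb_v(0;X)$ converges for $|X|<q^{1-2n}$. Hence
$f_y$ and $f_{1/y}$ lie in $L^2(\Her_n(F_v))$. They are even functions. The
Fourier transform of $f_y$ with respect to $\psi_v^0$ is
$\gamma_v(q^{-n}y)P_v(T;q^{-n}y)$ almost everywhere, and the dual measure gives
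$\Lambda_v$ volume one. For these measures Plancherel's theorem reads
\begin{multline}\label{eq:pl}
\int f_y(x+z)f_{1/y}(x)\,dx\\
=\gamma_v(q^{-n}y)\gamma_v(q^{-n}y^{-1})
\int_{\Lambda_v}P_v(T;q^{-n}y)P_v(T;q^{-n}y^{-1})\psi_v^0(\tr Tz)\,dT .
\end{multline}
At $z=0$ the left side is
$\bb_v(0;q^{-2n})=\prod_{j=1}^nL_v(j,\e^{j-1})/L_v(n+j,\e^{n+j})$. This proves (1).

Now let $v\notin S$, and take $\psi_v^0=\psi_v$ and $y=y_v$, as \eqref{eq:KS}
permits. The invariant pairing between $I(\xi_v)$ and $I(\xi_v^{-1})$ is
integration over the points $J\n(x)$. By \eqref{eq:section}, the left side of
\eqref{eq:pl} is thus a nonzero constant times the zonal spherical function of
$\Pi_v$ at $\n(z)$. By Lemma \ref{lem:FF}(3), the spectral measure is
proportional to $|\FF_v(T)|^2dT$. Since
$\e_v(n-j)y_v^{\pm1}=\e_v(j-1)(\alpha_v/\beta_v)^{\pm1}$, part (1) shows that
$|\FF_v(T)|^2dT$ has total mass $\LL_v$.
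\end{proof}

\subsection{The Local Rankin--Selberg Integral}
\begin{prop}\label{prop:euler}
Let $\eta\in\{1,\e\}$. The product
$Z^S(s,\eta)=\prod_{v\notin S}\zeta_v(1)Z_v(s,\eta)$ converges absolutely for
$s>0$, and
\[
\lim_{s\to0^+}sZ^S(s,\eta)=
\begin{cases}
\LL^S\Res_{w=1}\zeta_F^S(w)&\text{if }\pi\simeq\pi\otimes\eta,\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}
\begin{proof}
Write $q=q_v$, and let $V_j$ be the volume of $\{T\in\Lambda_v\mid e(T)=j\}$. The
orders of the finite general linear and unitary groups give
\[
V_0=\prod_{j=1}^n(1-\e_v(j-1)q^{-j})=1-q^{-1}+O(q^{-2}).
\]
Among the residue classes modulo $\varpi_v$, those of corank at least two have
proportion $O(q^{-2})$. On a class of corank one the differential of $\det$ is
nonzero modulo $\varpi_v$, so $e(T)=1$ on a proportion $1-q^{-1}$ of the class.
Hence $V_1=q^{-1}+O(q^{-2})$.

For $s\geq0$, the contribution of $e(T)\geq2$ to $Z_v(s,\eta)$ is bounded in
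absolute value by its contribution to $Z_v(0,1)$. By Lemma \ref{lem:FF}(1) and
Proposition \ref{prop:planch}(2),
\[
\bigl|Z_v(s,\eta)-V_0-V_1|\tau_v|^2\eta(\varpi_v)q^{-s}\bigr|
\leq\LL_v-V_0-V_1|\tau_v|^2 .
\]
By \eqref{eq:KS} we have $\LL_v=1+(|\tau_v|^2-1)q^{-1}+O(q^{-3/2})$, so the right
side is $O(q^{-3/2})$. Consequently, uniformly for $s\geq0$,
\[
\frac{\zeta_v(1)Z_v(s,\eta)}{L_v(1+s,\pi\times\tilde\pi\otimes\eta)}=1+O(q^{-3/2}).
\]
The product of these quotients converges to a function $Q(s,\eta)$ that is
continuous for $s\geq0$, and
$Z^S(s,\eta)=Q(s,\eta)L^S(1+s,\pi\times\tilde\pi\otimes\eta)$. This proves the
convergence, and it settles the case $\pi\not\simeq\pi\otimes\eta$.

For $\eta=1$ we have
$Q(0,1)=\prod_{v\notin S}\LL_v/L_v(1,\pi,\Ad)=\LL^S/L^S(1,\pi,\Ad)$, which gives
the stated limit. If $\pi\simeq\pi\otimes\e$, then $Z_v(s,\e)=Z_v(s,1)$ for all
$v\notin S$, by Lemma \ref{lem:FF}(2).
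\end{proof}

\section{The Period Formula}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of the Main Theorem (2) and (3)]
\emph{Step 1.} Suppose that $\Phi$ is regular and that
\begin{equation}\label{eq:fin}
\int|A_\Phi(T)|^2(1+|\det T|)\,dT<\infty .
\end{equation}
Then $Z_S(s,\eta)$ is continuous for $0\leq s\leq1$. If $c_\pi=2$, then
$Z_S(s,\e)=Z_S(s,1)$, because $A_\Phi$ vanishes outside $\Omega_S$. By
\eqref{eq:euler} and Proposition \ref{prop:euler}, $\RR(s)$ is finite for
$0<s\leq1$ and $s\RR(s)\to c_\pi\LL^SZ_S(0,1)$. Proposition \ref{prop:res} gives
\eqref{eq:period}.

\emph{Step 2.} Let $\Phi$ be any lift and let
$h\in C_c^\infty(\Her_n^{\nd}(F_S))$. By \eqref{eq:cut}, $\Phi_h$ is a regular
lift and $A_{\Phi_h}=hA_\Phi$. Step 1 applies to it and gives
$\int|h|^2d\mu_{\Phi,S}=c_\pi\LL^S\int|hA_\Phi|^2dT$. Therefore
\begin{equation}\label{eq:dens}
\mu_{\Phi,S}=c_\pi\LL^S|A_\Phi(T)|^2\,dT\quad\text{on }\Her_n^{\nd}(F_S).
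\end{equation}
Since $\mu_{\Phi,S}$ has finite moments, \eqref{eq:fin} holds for every lift.
Hence \eqref{eq:period} holds for every regular lift.

\emph{Step 3.} Let $\Phi$ again be any lift. Choose $u\notin S$, and let $h$ be
the characteristic function of $\{T\in\Lambda_u\mid e(T)=0\}$, a set of volume
$V_0>0$. Then $\Phi_h$ is a regular lift for which $S\cup\{u\}$ is large, and
$A_{\Phi_h}=A_\Phi\otimes h$. By \eqref{eq:cut}, Proposition
\ref{prop:planch}(2) and Step 2,
\[
\LL_u^{-1}V_0\perd\Phi\Phi=\perd{\Phi_h}{\Phi_h}
=c_\pi\,\LL^{S\cup\{u\}}\,V_0\int|A_\Phi(T)|^2dT .
\]
This is \eqref{eq:period}. Together with \eqref{eq:dens}, it shows that
$\Her_n^{\nd}(F_S)$ carries the whole mass of $\mu_{\Phi,S}$. So \eqref{eq:dens}
holds on all of $\Her_n(F_S)$, which is (3).
\end{proof}

Call an irreducible closed subrepresentation $\Pi\simeq\bigotimes\Pi_v$ of
$L^2([G])$ a \emph{lifted representation} if it contains a nonzero lift of
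$(\pi,\chi)$. All its smooth vectors are then lifts.

\begin{cor}\label{cor:LM}
Let $\Phi=\otimes\Phi_v$ be a nonzero smooth vector in a lifted representation,
and let $S$ be large for $\Phi$. For $v\in S$, the distribution
\[
I_v(T)=\int_{\Her_n(F_v)}\frac{\perd{\Pi_v(\n(z))\Phi_v}{\Phi_v}}
{\perd{\Phi_v}{\Phi_v}}\,\psi_v(-\tr Tz)\,dz
\]
is an integrable function, continuous on $\Her_n^{\nd}(F_v)$. For every
$B\in\Her_n^{\nd}(F)$,
\[
\frac{|W_B(1;\Phi)|^2}{\perd\Phi\Phi}
=\frac1{c_\pi\LL^S}\prod_{v\in S}I_v(B)\prod_{v\notin S}|\FF_v(B)|^2 .
\]
\end{cor}
\begin{proof}
The measure $\mu_{\Phi,S}/\perd\Phi\Phi$ is the product of the local spectral
measures. By part (3) it has a density that is continuous on the invertible
matrices, so each factor has one too. Compare the densities at $B$ and use
\eqref{eq:maass}.
\end{proof}

\begin{rem}
Suppose that $\Phi_v$ is a vector $f$ in a unitarily induced representation
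$I(\xi)$, at any place $v$. By Plancherel's theorem,
$I_v=|\hat f|^2/\|\hat f\|_2^2$, where $\hat f$ is the Fourier transform of
$z\mapsto f(J\n(z))$. For instance, let $E_v/F_v=\C/\mathbb R$, and let $f$ be
spherical with $\xi=|\cdot|_E^{i\nu}$ and $\nu$ real, as for a Maass form. Then
\[
I_v(T)=\frac{(2\pi)^{n(n-1)/2}\prod_{j=1}^n\Gamma(j)}{\pi^{n^2}}\,
\Bigl|\int\det(1+z^2)^{-n/2-i\nu}e^{-2\pi i\tr Tz}\,dz\Bigr|^2
\]
for $\psi_v(x)=e^{2\pi ix}$, the Fourier transform being taken in $L^2$.
\end{rem}

\begin{cor}\label{cor:mult}
Every lifted representation occurs in $L^2([G])$ with multiplicity one. For each
$B\in\Her_n^{\nd}(F)$, the coefficient $W_B$ is nonzero on at most one lifted
representation.
\end{cor}
\begin{proof}
Let $\Phi$ and $\Phi'$ be smooth vectors in two orthogonal lifted
representations, and let $S$ be large for both. Polarizing part (3) shows that
$A_\Phi\overline{A_{\Phi'}}$ has Fourier transform zero. Hence
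$A_\Phi\overline{A_{\Phi'}}=0$, and the spectral measures of $\Phi$ and $\Phi'$
are mutually singular. So the two representations are not isomorphic, which is
the first assertion. Distinct lifted representations are therefore orthogonal.
By \eqref{eq:maass} we then have $W_B(1;\Phi)W_B(1;\Phi')=0$, which gives the
second assertion.
\end{proof}

\subsection{Comparison with Previous Work}\label{sec:comp}
Let $E/F$ be a CM extension, let $d=[F:\Q]$, and let $n$ be odd. Let $\psi$ be
the standard character and let $\omega=\chi=1$. Suppose that $\pi$ is generated
by a Hilbert eigenform $f$ of level one and weight $(\kappa_v)$. Put
$\kappa=\sum\kappa_v$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. Let
$\mathrm I_n(f)$ be the Ikeda--Yamana lift on $GU(n,n)$, normalized as in
\cite[\S3.1]{H}.

\begin{cor}\label{cor:hol}
For the Tamagawa measure on the quotient of $[GU(n,n)]$ by the center, which has
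total volume $2$, we have
\begin{multline*}
\perd{\mathrm I_n(f)}{\mathrm I_n(f)}
=2^{1-n\kappa-n^2d}\,|D_E|^{n(n-1)/4}\,|D_F|^{-n(2n-1)/2}\\
\times\prod_{i=1}^n\Bigl(\frac{L(i,\pi,\Ad\otimes\e^{i-1})}{L(n+i,\e^{i-1})}
\prod_{v\mid\infty}\Gamma_\C(\kappa_v+i-1)\Bigr).
\end{multline*}
Here the $L$-functions are products over all finite places.
\end{cor}
\begin{proof}
Let $\iota$ be the idele that is $-1$ at one real place and $1$ elsewhere. On
$G(\A)$ define lifts $\Phi(g)=\mathrm I_n(f)(g)$ and
$\Phi'(g)=\mathrm I_n(f)(g\diag(1_n,\iota1_n))$. The quotient consists of two
$G(\A)$-orbits of volume one, so the norm in question is
$\perd\Phi\Phi+\perd{\Phi'}{\Phi'}$.

In this case $|\alpha_v|=|\beta_v|=1$. The Fourier expansion in \cite[\S3.1]{H}
shows that $|A_\Phi(T)|=A(T)$ and $|A_{\Phi'}(T)|=A(\iota T)$ on $\Omega_S$, where
\[
A(T)=\prod_{v\mid\infty}\mathbf 1_{T_v>0}\,(\det T_v)^{(\kappa_v-1)/2}e^{-2\pi\tr T_v}
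\prod_{v\in S,\ v\nmid\infty}|P_v(T_v;q_v^{-n}\alpha_v/\beta_v)| .
\]
If $c_\pi=2$, multiplication by $\iota$ exchanges $\Omega_S$ with its complement
in $\Her_n^{\nd}(F_S)$, because $n$ is odd. So for either value of $c_\pi$,
\eqref{eq:period} shows that the norm is $2\LL^S\int_{\Her_n(F_S)}A(T)^2dT$.

At a real place, the gamma integral of the Hermitian cone
\cite[Chapter VII]{FK} gives
\begin{align*}
\int_{T>0}(\det T)^{\kappa_v-1}e^{-4\pi\tr T}dT
&=\frac{(2\pi)^{n(n-1)/2}}{(4\pi)^{n(\kappa_v+n-1)}}\prod_{i=1}^n\Gamma(\kappa_v+i-1)\\
&=2^{-n\kappa_v-n^2}\prod_{i=1}^n\Gamma_\C(\kappa_v+i-1).
\end{align*}
By Proposition \ref{prop:planch}(1), a finite place $v\in S$ contributes
$\vol(\Lambda_v)\LL_v$. Let $\mathfrak d_v$ be the absolute different of $F_v$
and let $\mathfrak D_v$ be the discriminant of $E_v/F_v$. The $\psi_v$-dual of
$\Lambda_v$ is $\mathfrak d_v^{-1}\Her_n(\OO_v)$, and
$[\Lambda_v:\Her_n(\OO_v)]=N(\mathfrak D_v)^{n(n-1)/2}$. Hence
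$\vol(\Lambda_v)=N(\mathfrak D_v)^{n(n-1)/4}N(\mathfrak d_v)^{-n^2/2}$. The
product of these volumes is $|D_E|^{n(n-1)/4}|D_F|^{-n(2n-1)/2}$.
\end{proof}

The $L$-values, the gamma factors and the power of $|D_E|$ agree with the Main
Theorem of \cite{H}. The constant printed there is ours multiplied by
$(4^d/|D_F|)^{n^2}$. As a check on our constant, take $n=1$ and $F=\Q$. The
modular surface has area $\pi/3$, so Corollary \ref{cor:hol} becomes
\[
\int_{\SL_2(\mathbb Z)\backslash\mathfrak H}|f|^2y^{\kappa-2}\,dx\,dy
=\frac2\pi\,\frac{\Gamma(\kappa)}{(4\pi)^\kappa}\,L(1,f,\Ad),
\]
which is Rankin's formula.

\begin{rem}
The descent to $U(1,1)$ in Section 3 uses that $G$ is quasi-split and that $\pi$
lives on $\GL_2$. We prove nothing here about other inner forms of $G$, or about
parameters $\sigma[n]$ with $\sigma$ on $\GL_k$ and $k>2$.
\end{rem}

\appendix
\section{Tamagawa Measures}

\begin{lem}\label{lem:tam}
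For a nonnegative measurable function $\varphi$ on $\Her_n^{\nd}(\A)$,
\[
\int_{[M]}\sum_{B\in\Her_n^{\nd}(F)}\varphi(B[a])\,da
=\int_{\Her_n^{\nd}(\A)}\varphi(T)\bigl(1+\e(\det T)\bigr)\,d^*T,
\]
where
\[
d^*T=\frac{|\det T|^{-n}}{\Res_{w=1}\zeta_F^S(w)}\;dT_S\prod_{v\notin S}\zeta_v(1)\,dT_v .
\]
\end{lem}
\begin{proof}
We use the Tamagawa numbers $\tau(M)=1$ and $\tau(U_B)=2$; see \cite{W}. The
first says that the measure $da$ of Section 4 is the Tamagawa measure. Outside
$S$, the convergence factors are $\zeta_v(1)L_v(1,\e)$ for $M$ and $L_v(1,\e)$
for $U_B$. The corresponding global normalizing factors are the inverses of
$L^S(1,\e)\Res_{w=1}\zeta_F^S(w)$ and of $L^S(1,\e)$.

Up to $F^\times$, the only invariant gauge form on
$U_B\backslash M=\Her_n^{\nd}$ is $(\det T)^{-n}$ times a translation invariant
one. The product of the self-dual measures $dT_v$ is the Tamagawa measure of
$\Her_n(\A)$. By the product formula, the quotient measure on the adelic orbit of
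$B$ is therefore $d^*T$, for every $B$. So the class of $B$ contributes twice the
integral of $\varphi\,d^*T$ over its adelic orbit. By Landherr's theorem these
orbits partition the set where $\e(\det T)=1$.
\end{proof}

Formula \eqref{eq:euler} follows from this lemma, because
$|\det a|_E=|\det B[a]|$ for $B\in\Her_n^{\nd}(F)$.

\end{document}
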